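\documentclass[reqno,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate{label=\textnormal{\arabic*)},itemsep=0.7ex,topsep=1ex}
\newtagform{brackets}{[}{]}
\usetagform{brackets}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\ot}{\otimes}
\newcommand{\dpu}{\mathbin{:}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Commuting points and the braid equation on a coalgebra}
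\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guccione, Guccione and Valqui proved that, on an arbitrary coalgebra, left non-degenerate set-theoretic type solutions of the braid equation correspond to $q$-cycle coalgebras, with invertibility corresponding to regularity and non-degeneracy to non-degeneracy. We give a short proof of this theorem. We replace elements by coalgebra morphisms and observe that the set-theoretic argument survives, without cocommutativity, if one keeps track of which morphisms commute. The same method gives the equivalence between weak braiding operators and Hopf $q$-braces.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The braid equation $s_{12}s_{23}s_{12}=s_{23}s_{12}s_{23}$ is a form of the equation introduced by Yang \cite{Y} and Baxter \cite{B}. Its solutions on sets have been studied systematically since Drinfeld \cite{D} drew attention to them; the foundational papers are \cite{ESS,GIVB,LYZ,S}. Rump showed that a left non-degenerate solution can be encoded by one binary operation if it is involutive \cite{R1}, and by two in general \cite[Proposition~1]{R2}. The resulting structures are the cycle sets and the $q$-cycle sets.

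Much of the set-theoretic theory was carried over to cocommutative coalgebras in \cite{AGV,GGV}. Cocommutativity was then removed by Guccione, Guccione and Valqui \cite{GGVa}. Their main theorem \cite[Theorem~4.8 and Corollary~4.12]{GGVa} gives, for every coalgebra $X$, a bijection between the left non-degenerate coalgebra endomorphisms of $X\ot X$ that solve the braid equation and the $q$-cycle coalgebra structures on $X$. It also identifies the structures attached to the invertible solutions, and to the invertible non-degenerate ones. Their proof, the only one we know, is a computation with elements. The three coordinates of the braid equation are transformed in three separate lemmas, through expressions with nested exponents and up to six Sweedler components of one variable. These lemmas rest on a further series of computations in \cite[Section~2]{GGVa}.

Our purpose is to prove the whole theorem (Corollary~\ref{main} below) without those computations. Call \emph{point} a coalgebra morphism into $X$. A coalgebra morphism into a tensor power of $X$ is a tuple of pairwise commuting points, and on a commuting pair $s$ acts by the set-theoretic rule
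$$
s\br{a\cdot b,\,b}=\br{b\dpu a,\,a}.
$$
The identity of $X\ot X\ot X$ is a commuting triple. Applying the rule six times to it evaluates both sides of the braid equation, and comparing the results gives Rump's three laws for certain points $a,b,c$. These points need not commute with one another. However, $\br{a,b,c}$ is bijective, and the two commutations needed to turn Rump's laws into those of \cite{GGVa} can be read off from the six triples just computed. The preliminary correspondence, which does not involve the braid equation, and the statements about invertibility and non-degeneracy come in the same way from the identity of $X\ot X$.

Several ingredients are known. The definitions and the statements are those of \cite{GGVa}. For sets, the comparison of the six triples is the familiar completion of a cube; see \cite[Proposition~1.5 and Figure~3]{De}, where it is presented following Rump. The bijection $\br{a,b,c}$ is a linear version of the map of \cite{ESS,LYZ,S} called the guitar map in \cite{LV}. For cocommutative coalgebras the tensor product is the categorical product, a fact on which \cite{GGV} is built, and then all points commute. What we add is the observation that the cube can be completed with points of an arbitrary coalgebra. No result of \cite{GGVa} is used.

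In the last section, which is not needed for the main theorem, we apply the method to a Hopf algebra and recover the equivalence of weak braiding operators, matched pairs and Hopf $q$-braces \cite[Theorem~5.18]{GGVa}, together with its specialization to Hopf skew-braces. We do not revisit the other descriptions of Hopf skew-braces, the ideals or the free objects studied in that paper.

\smallskip

\noindent\textbf{Conventions}\enspace The letters $x,y,z,t$ stand for elements, and the letters $a,b,c,m,n,u,v,w$ for maps. Exponents are evaluated before products, and products before $\cdot$ and $\dpu$. References to \cite{GGVa} follow its revised version, which includes the comparison with Yetter--Drinfeld braces.

\section{Preliminaries}

Vector spaces and tensor products are over a field $k$, maps are linear, and composition is written as juxtaposition. We fix a coalgebra $X$, write $X^n$ for its $n$-th tensor power and $X^{\cop}$ for the opposite coalgebra, and use Sweedler's notation. The flip is $\tau$. For an endomorphism $T$ of $X^2$, we let $T_{ij}$ be $T$ acting on the factors $i$ and $j$ of a higher power.

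Let $C$ be a coalgebra. Given maps $a_i\colon C\to V_i$, define $\br{a_1,\dots,a_n}\colon C\to V_1\ot\cdots\ot V_n$ by
$$
\br{a_1,\dots,a_n}(t)\coloneqq a_1(t_{(1)})\ot\cdots\ot a_n(t_{(n)}).
$$
Inner brackets can be dropped, and $(f\ot g)\br{a,b}=\br{fa,gb}$. We say that $a$ and $b$ \emph{commute} if $\tau\br{a,b}=\br{b,a}$. A \emph{point} of a coalgebra $Y$ is a coalgebra morphism $a\colon C\to Y$, that is, a map with $\Delta a=\br{a,a}$ and $\epsilon a=\epsilon$. We call $\br{a_1,\dots,a_n}$ a \emph{path} when its entries are pairwise commuting points.

\begin{remark}\label{paths}
The coalgebra morphisms $C\to Y_1\ot\cdots\ot Y_n$ are exactly the paths, and each entry of a path is recovered by applying $\epsilon$ to the other factors. This is the dual of the universal property of the tensor product of algebras. Indeed, the identity of $Y_1\ot\cdots\ot Y_n$ is the path formed by its projections, and a path preceded by a coalgebra morphism is a path. Conversely, for commuting points we have $\Delta\br{a,b}=\tau_{23}\br{a,a,b,b}=\br{a,b,a,b}$, and likewise for more entries.
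\end{remark}

For $f,g\colon X^2\to X$, define $f_{13}\colon X^3\to X^2$ and $[f,g]\colon X^2\to X^2$ by
$$
f_{13}(x\ot y\ot z)\coloneqq f(x\ot z)\ot y\quad\text{and}\quad [f,g](x\ot y)\coloneqq f(x_{(1)}\ot y_{(2)})\ot g(x_{(2)}\ot y_{(1)}).
$$
Thus $[f,g]$ is the bracket of $f$ and $g$ for the coalgebra $C=X\ot X^{\cop}$.

\begin{lemma}\label{slide}
Let $a,b,w\colon C\to X$ be maps.
\begin{enumerate}
\item If $w$ commutes with $b$, then $f_{13}\br{a,w,b}=\br{f\br{a,b},w}$.
\item If $w$ commutes with $a$, then $\tau f_{13}\br{a,w,b}=\br{w,f\br{a,b}}$.
\item If $a$ and $b$ are points, then $[f,g]\br{a,b}=f_{13}\br{a,g\br{a,b},b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_{13}=(f\ot X)\tau_{23}$, $\tau f_{13}=(X\ot f)\tau_{12}$ and $[f,g]=f_{13}(X\ot g\ot X)(\Delta\ot\Delta)$.
\end{proof}

\subsection{Left non-degenerate endomorphisms}

Consider maps $\lambda,\rho,p,r\colon X^2\to X$, and write
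\begin{gather*}
{}^xy\coloneqq\lambda(x\ot y),\qquad x^y\coloneqq\rho(x\ot y),\qquad x\cdot y\coloneqq p(x\ot y),\qquad y\dpu x\coloneqq r(x\ot y),\\
G(x\ot y)\coloneqq x^{y_{(1)}}\ot y_{(2)},\qquad P(x\ot y)\coloneqq x\cdot y_{(1)}\ot y_{(2)}.
\end{gather*}
Note the order of the variables in $r$. We call the pairs $(\lambda,\rho)$ and $(p,r)$ \emph{associated} if $P=G^{-1}$ and $\lambda=rG$.

\begin{remark}\label{linear}
The maps $(f\ot X)(X\ot\Delta)$, with $f\colon X^2\to X$, are precisely the endomorphisms of $X^2$ that are colinear for the coaction $X\ot\Delta$, and $f$ is recovered by applying $X\ot\epsilon$. The inverse of a colinear bijection is colinear. So association is a bijection between the pairs $(\lambda,\rho)$ with $G$ invertible and the pairs $(p,r)$ with $P$ invertible.
\end{remark}

\begin{definition}
Let $s$ be a coalgebra endomorphism of $X^2$, written as a path $s=\br{\lambda,\rho}$. It is \emph{left non-degenerate} if $G$ is invertible. In this case we set $\mathcal X_s\coloneqq(X,\cdot,\dpu)$, using the associated pair $(p,r)$. It is \emph{non-degenerate} if, in addition, the map $K(x\ot y)\coloneqq{}^{y_{(2)}}x\ot y_{(1)}$ is invertible.
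\end{definition}

\begin{notation}
For maps $a,b\colon C\to X$ we put $a^b\coloneqq\rho\br{a,b}$, $a\cdot b\coloneqq p\br{a,b}$ and $b\dpu a\coloneqq r\br{a,b}$. If $a$ takes values in $X^2$, then $a^b$ and $a\cdot b$ mean $(X\ot\rho)\br{a,b}$ and $(X\ot p)\br{a,b}$.
\end{notation}

\begin{lemma}\label{square}
Assume that $(\lambda,\rho)$ and $(p,r)$ are associated, and let $b\colon C\to X$ be a point.
\begin{enumerate}
\item The assignments $a\mapsto a\cdot b$ and $a\mapsto a^b$ are mutually inverse, both on maps $C\to X$ and on maps $C\to X^2$.
\item If $s=\br{\lambda,\rho}$ and $\br{u,b}$ are paths, then $s\br{u,b}$ is the path $\br{b\dpu a,a}$, where $a$ is the unique map such that $a\cdot b=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
1)\enspace Since $\Delta b=\br{b,b}$, applying $P$ or $G$ to the last two factors of $\br{a,b}$ gives $\br{a\cdot b,b}$ or $\br{a^b,b}$. Now use $P=G^{-1}$ and apply $\epsilon$ to the last factor.

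2)\enspace By Remark~\ref{paths}, $s\br{u,b}$ is a path. Its entries are $\rho\br{u,b}=u^b=a$ and $\lambda\br{u,b}=rG\br{u,b}=r\br{a,b}$.
\end{proof}

We refer to item~1) as \emph{cancellation} of $b$, and to item~2) as the \emph{square rule}.

\subsection{\texorpdfstring{$q$}{q}-magma coalgebras}

\begin{definition}
A triple $\mathcal X=(X,\cdot,\dpu)$ is a \emph{$q$-magma coalgebra} if $p$ and $r$ preserve the counit and
$$
h\colon X\ot X^{\cop}\to X^{\cop}\ot X,\qquad h(x\ot y)\coloneqq y_{(1)}\dpu x_{(2)}\ot x_{(1)}\cdot y_{(2)},
$$
is a coalgebra morphism. It is \emph{left regular} if $P$ is invertible, and \emph{regular} if so is, in addition, the map $D(x\ot y)\coloneqq x\dpu y_{(2)}\ot y_{(1)}$. For a regular $\mathcal X$, set ${}_xy\coloneqq p\tau D^{-1}(x\ot y)$ and $K'(x\ot y)\coloneqq{}_{y_{(1)}}x\ot y_{(2)}$, and let $K$ be built from the pair associated with $(p,r)$. We say that $\mathcal X$ is \emph{non-degenerate} if it is regular and both $K$ and $K'$ are invertible.
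\end{definition}

In the notation of \cite{GGVa}, $D^{-1}(x\ot y)=x_{y_{(2)}}\ot y_{(1)}$ and ${}_xy=y_{(1)}\cdot x_{y_{(2)}}$.

\begin{remark}\label{magma}
Since $h=\tau[p,r]$, Remark~\ref{paths} with $C=X\ot X^{\cop}$ shows that $\mathcal X$ is a $q$-magma coalgebra if and only if:
\begin{enumerate}[label=\textnormal{M\arabic*)}]
\item $p$ preserves the counit and $\Delta p=[p,p]$,
\item $\tau[p,r]=[r,p]$,
\item $r$ preserves the counit and $\Delta r=\tau[r,r]$.
\end{enumerate}
\end{remark}

\section{From endomorphisms to \texorpdfstring{$q$}{q}-magma coalgebras}

In this section we prove the parts of the main theorem in which the braid equation plays no role. Let $(\lambda,\rho)$ and $(p,r)$ be associated pairs. Take $C=X^2$, write its identity as a path $\br{u,b}$, and put $a\coloneqq\rho=u^b$ and $v\coloneqq\lambda$. Then
$$
G=\br{a,b},\qquad u=a\cdot b=pG\qquad\text{and}\qquad v=b\dpu a=rG.
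$$

\begin{proposition}\label{bijection}
The assignment $s\mapsto\mathcal X_s$ is a bijection from the left non-degenerate coalgebra endomorphisms of $X^2$ onto the left regular $q$-magma coalgebra structures on $X$.
\end{proposition}

\begin{proof}
By Remarks~\ref{paths}, \ref{linear} and~\ref{magma}, we have to show that $a$ and $v$ are commuting points if and only if M1), M2) and M3) hold. We match the conditions one at a time.

\smallskip

\noindent\emph{The map $a$ is a point if and only if \textup{M1)} holds.} The comultiplicativity of $\rho$ and the equality $\Delta p=[p,p]$ are respectively equivalent to
$$
(\Delta\ot X)G=G_{23}G_{13}(\Delta\ot X)\qquad\text{and}\qquad(\Delta\ot X)P=P_{13}P_{23}(\Delta\ot X).
$$
These are equivalent to each other because $P=G^{-1}$. For the same reason $G$ preserves the counit if and only if $P$ does, which is the corresponding assertion for $\rho$ and $p$.

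\smallskip

\noindent\emph{If $a$ is a point, then $v$ commutes with $a$ if and only if \textup{M2)} holds.} As $u$ commutes with $b$, Lemma~\ref{slide} gives
$$
[r,p]G=r_{13}\br{a,u,b}=\br{v,u}=\br{v,a}\cdot b\qquad\text{and}\qquad\tau[p,r]G=\tau p_{13}\br{a,v,b}=\bigl(\tau\br{a,v}\bigr)\cdot b.
$$
Since $G$ is bijective, it only remains to cancel $b$.

\smallskip

\noindent\emph{If $a$ is a point commuting with $v$, then $v$ is a point if and only if \textup{M3)} holds.} Lemma~\ref{slide} gives $\tau[r,r]G=\tau r_{13}\br{a,v,b}=\br{v,v}$, while $\Delta rG=\Delta v$ and $\epsilon rG=\epsilon v$. The claim follows, because $G$ is bijective and preserves the counit.
\end{proof}

\begin{proposition}\label{regular}
Let $s$ be a left non-degenerate coalgebra endomorphism of $X^2$. Then $s$ is invertible if and only if $\mathcal X_s$ is regular. In that case, $s$ is non-degenerate if and only if $\mathcal X_s$ is.
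\end{proposition}

\begin{proof}
Now $s$ is the path $\br{v,a}$. Since $D\tau=\tau(X\ot r)(\Delta\ot X)$, we have
\begin{equation}\label{factor}
D\tau G=\tau\br{a,v}=s,
\end{equation}
which proves the first assertion. Suppose that $s$ is invertible and put $\lambda'\coloneqq p\tau D^{-1}$. By \eqref{factor}, $\lambda's=pG=u$. Hence
$$
K'\tau s=(\lambda'\tau\ot X)\br{a,v,v}=\br{\lambda's,v}=\br{u,v}=\tau K\tau,
$$
where the last equality holds because both sides send $x\ot y$ to $x_{(1)}\ot{}^{x_{(2)}}y$. So $K$ is invertible if and only if $K'$ is.
\end{proof}

\section{The braid equation and \texorpdfstring{$q$}{q}-cycle coalgebras}

In this section we complete the cube and obtain the main theorem. A \emph{set-theoretic type solution} is a coalgebra endomorphism $s$ of $X^2$ with $s_{12}s_{23}s_{12}=s_{23}s_{12}s_{23}$.

\begin{definition}\label{cycle}
A left regular $q$-magma coalgebra is a \emph{$q$-cycle coalgebra} if, for all $x,y,z\in X$,
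\begin{enumerate}
\item $(x\cdot y_{(1)})\cdot(z\dpu y_{(2)})=(x\cdot z_{(2)})\cdot(y\cdot z_{(1)})$,
\item $(y\dpu x_{(2)})\cdot(z\dpu x_{(1)})=(y\cdot z_{(1)})\dpu(x\cdot z_{(2)})$,
\item $(z\dpu x_{(1)})\dpu(y\dpu x_{(2)})=(z\dpu y_{(2)})\dpu(x\cdot y_{(1)})$.
\end{enumerate}
\end{definition}

This is \cite[Definition~4.4]{GGVa}, with the variables renamed in items~2) and~3). Let $\alpha,\beta,\gamma\colon X^3\to X^2$ be the maps sending $x\ot y\ot z$ to
$$
x\cdot z_{(2)}\ot y\cdot z_{(1)},\qquad x\cdot y_{(1)}\ot z\dpu y_{(2)}\qquad\text{and}\qquad y\dpu x_{(2)}\ot z\dpu x_{(1)},
$$
respectively. Then the three conditions read
\begin{equation}\label{laws}
p\beta=p\alpha,\qquad p\gamma=r\alpha\qquad\text{and}\qquad r\gamma=r\beta.
\end{equation}

\begin{theorem}\label{cube}
A left non-degenerate coalgebra endomorphism $s$ of $X^2$ satisfies the braid equation if and only if $\mathcal X_s$ is a $q$-cycle coalgebra.
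\end{theorem}

\begin{proof}
Take $C=X^3$ and write its identity as a path $\br{u,v,c}$. Put $b\coloneqq v^c$ and $a\coloneqq(u^v)^c$, so that
$$
v=b\cdot c\qquad\text{and}\qquad u=(a\cdot c)\cdot(b\cdot c).
$$
Put also $w\coloneqq(b\cdot c)\dpu(a\cdot c)$. Six applications of the square rule give
\begin{alignat*}{3}
\br{u,v,c}&\xmapsto{s_{12}}\br{w,\,a\cdot c,\,c}&&\xmapsto{s_{23}}\br{w,\,c\dpu a,\,a}&&\xmapsto{s_{12}}\br{(c\dpu a)\dpu m,\,m,\,a},\\
\br{u,v,c}&\xmapsto{s_{23}}\br{u,\,c\dpu b,\,b}&&\xmapsto{s_{12}}\br{(c\dpu b)\dpu n,\,n,\,b}&&\xmapsto{s_{23}}\br{(c\dpu b)\dpu n,\,b\dpu a',\,a'},
\end{alignat*}
where $m$, $n$ and $a'$ are determined by
$$
m\cdot(c\dpu a)=w,\qquad n\cdot(c\dpu b)=u\qquad\text{and}\qquad a'\cdot b=n.
$$
All these triples are paths, since $s_{12}$ and $s_{23}$ are coalgebra morphisms. In particular their entries are points and can be cancelled.

The braid equation says that the two final paths have the same entries. The third entries agree if and only if $n=a\cdot b$, that is,
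\begin{equation}\label{c1}
(a\cdot b)\cdot(c\dpu b)=(a\cdot c)\cdot(b\cdot c).
\end{equation}
Granted this, the second entries agree if and only if $m=b\dpu a$, that is,
\begin{equation}\label{c2}
(b\dpu a)\cdot(c\dpu a)=(b\cdot c)\dpu(a\cdot c).
\end{equation}
Granted both, the first entries agree if and only if
\begin{equation}\label{c3}
(c\dpu a)\dpu(b\dpu a)=(c\dpu b)\dpu(a\cdot b).
\end{equation}

It remains to identify these equalities with \eqref{laws}. The map $W\coloneqq\br{a,b,c}$ sends $x\ot y\ot z$ to $(x^{y_{(1)}})^{z_{(1)}}\ot{y_{(2)}}^{z_{(2)}}\ot z_{(3)}$. So it equals $G_{23}G_{13}G_{12}$ and is bijective. Since $a$, $b$ and $c$ are points,
$$
\alpha W=p_{13}\br{a,\,b\cdot c,\,c},\qquad\beta W=\br{a\cdot b,\,c\dpu b}\qquad\text{and}\qquad\gamma W=\tau r_{13}\br{a,\,b\dpu a,\,c}.
$$
Now $b\cdot c=v$ commutes with $c$, so $\alpha W=\br{a\cdot c,\,b\cdot c}$ by Lemma~\ref{slide}. Hence \eqref{c1} is $p\beta W=p\alpha W$. When it holds we have $a'=a$, and the last path of the second row shows that $b\dpu a$ commutes with $a$. Then $\gamma W=\br{b\dpu a,\,c\dpu a}$, by Lemma~\ref{slide} again, and \eqref{c2} and \eqref{c3} are $p\gamma W=r\alpha W$ and $r\gamma W=r\beta W$. As $W$ is bijective, the proof is complete.
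\end{proof}

\begin{corollary}\label{main}
For every coalgebra $X$, the assignment $s\mapsto\mathcal X_s$ is a bijection from the left non-degenerate set-theoretic type solutions on $X$ onto the $q$-cycle coalgebra structures on $X$. A solution $s$ is invertible exactly when $\mathcal X_s$ is regular, and it is invertible and non-degenerate exactly when $\mathcal X_s$ is non-degenerate.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{bijection} and~\ref{regular} with Theorem~\ref{cube}.
\end{proof}

\begin{remark}
For the group-like coalgebra spanned by a set, \eqref{c1}--\eqref{c3} are the axioms of a $q$-cycle set, written with the operations acting on the right, and Corollary~\ref{main} is \cite[Proposition~1]{R2}. The general case costs only the last paragraph of the proof of Theorem~\ref{cube}.
\end{remark}

\section{Application to Hopf \texorpdfstring{$q$}{q}-braces}

In this section $X=H$ is a Hopf algebra, with multiplication $\mu$ and with an antipode $S$ that need not be bijective. We use the square rule to translate the compatibility of $s$ with $\mu$. For maps $a,b\colon C\to H$ we write $a*b\coloneqq\mu\br{a,b}$.

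\begin{definition}
A set-theoretic type solution $s$ on $H$ is a \emph{weak braiding operator} if
\begin{gather}
s(\mu\ot H)=(H\ot\mu)s_{12}s_{23},\label{b1}\\
s(H\ot\mu)=(\mu\ot H)s_{23}s_{12},\label{b2}\\
s(1\ot x)=x\ot1\quad\text{and}\quad s(x\ot1)=1\ot x\qquad\text{for all $x\in H$.}\label{b3}
\end{gather}
It is a \emph{braiding operator} if also $\mu s=\mu$.
\end{definition}

\begin{definition}
A $q$-cycle coalgebra $(H,\cdot,\dpu)$ is a \emph{Hopf $q$-brace} if, for all $x,y,z\in H$, we have $x\cdot1=x\dpu1=x$ and
\begin{alignat}{2}
z\dpu xy&=(z\dpu y)\dpu x,&\qquad xy\cdot z&=\bigl(x\cdot(z_{(1)}\dpu y_{(2)})\bigr)(y_{(1)}\cdot z_{(2)}),\label{q1}\\
z\cdot xy&=(z\cdot y)\cdot x,&\qquad xy\dpu z&=\bigl(x\dpu(z_{(1)}\cdot y_{(2)})\bigr)(y_{(1)}\dpu z_{(2)}).\label{q2}
\end{alignat}
It is a \emph{Hopf skew-brace} if also $(y\dpu x_{(2)})x_{(1)}=(x\cdot y_{(1)})y_{(2)}$.
\end{definition}

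The two sides of each equality in \eqref{b1}--\eqref{b3} are paths. Comparing entries, as in \cite[Proposition~5.5]{GGVa}, we see that these equalities say that $\lambda$ is a left action, $\rho$ is a right action, and
$$
(xy)^z=\bigl(x^{{}^{y_{(1)}}z_{(1)}}\bigr)\bigl({y_{(2)}}^{z_{(2)}}\bigr),\qquad{}^x(yz)=\bigl({}^{x_{(1)}}y_{(1)}\bigr)\bigl({}^{{x_{(2)}}^{y_{(2)}}}z\bigr),\qquad 1^x={}^x1=\epsilon(x)1.
$$
For commuting points $\lambda$ and $\rho$, this is the definition of a \emph{matched pair} \cite[Definition~IX.2.2]{Ka}. In particular a weak braiding operator is left non-degenerate, with $x\cdot y=x^{S(y)}$.

\begin{theorem}\label{hopf}
For a left non-degenerate set-theoretic type solution $s=\br{\lambda,\rho}$ on $H$, the following are equivalent:
\begin{enumerate}
\item $s$ is a weak braiding operator,
\item $\lambda$ and $\rho$ form a matched pair,
\item $\mathcal X_s$ is a Hopf $q$-brace.
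\end{enumerate}
When they hold, $s$ is a braiding operator if and only if $\mathcal X_s$ is a Hopf skew-brace.
\end{theorem}

\begin{proof}
We have just compared items~1) and~2), and $\mathcal X_s$ is a $q$-cycle coalgebra by Theorem~\ref{cube}. Write the identity of $C=H^3$ as a path $\br{u,v,c}$. By M2) we have $h=[r,p]$, so Lemma~\ref{slide} gives
\begin{equation}\label{side}
h\br{a,b}=\br{b\dpu a,\,a\cdot b}\qquad\text{whenever $a$ is a point and $\br{a\cdot b,b}$ is a path.}
\end{equation}

\noindent\emph{Equality \eqref{b1} is equivalent to \eqref{q1}.} Put $b\coloneqq v^c$ and $a\coloneqq u^{c\dpu b}$. By the square rule, \eqref{b1} reads $s\br{u*v,c}=\br{(c\dpu b)\dpu a,\,a*b}$, which by the same rule means
$$
c\dpu(a*b)=(c\dpu b)\dpu a\qquad\text{and}\qquad(a*b)\cdot c=u*v=\bigl(a\cdot(c\dpu b)\bigr)*(b\cdot c).
$$
As a function of $x\ot y\ot z$, the last expression in \eqref{q1} is $\mu(p\ot H)(H\ot h)$. So, by \eqref{side}, the displayed equalities are \eqref{q1} composed with $\br{a,b,c}=G_{23}\br{a,v,c}$. This map is bijective: $\br{a,v,c}$ sends $x\ot t\in H\ot H^2$ to $x^{\lambda(t_{(1)})}\ot t_{(2)}$, and has inverse $x\ot t\mapsto x\cdot\lambda(t_{(1)})\ot t_{(2)}$.

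\smallskip

\noindent\emph{Equality \eqref{b2} is equivalent to \eqref{q2}.} Now put $a\coloneqq(u^v)^c$ and $w\coloneqq v\dpu(a\cdot c)$. As in the proof of Theorem~\ref{cube}, $s_{23}s_{12}$ is the path $\br{w,c\dpu a,a}$. So \eqref{b2} reads $s\br{u,v*c}=\br{w*(c\dpu a),\,a}$, which means
$$
a\cdot(v*c)=u=(a\cdot c)\cdot v\qquad\text{and}\qquad(v*c)\dpu a=w*(c\dpu a).
$$
As functions of $z\ot y\ot x$, the equalities \eqref{q2} are
$$
p(H\ot\mu\tau)=p(p\ot H)\qquad\text{and}\qquad r(H\ot\mu\tau)=\mu\tau(H\ot r)(h\ot H).
$$
Compose them with the bijection $\br{a,c,v}=\tau_{23}G_{13}G_{12}$. By \eqref{side}, and because $v$ commutes with $c$ and $w$ with $c\dpu a$, the result is the previous display.

\smallskip

\noindent\emph{Units.} By the square rule with $C=H$, condition \eqref{b3} says that $x\cdot1=x\dpu1=x$ and $1\cdot x=1\dpu x=\epsilon(x)1$. The last two equalities hold in every Hopf $q$-brace, by the argument of \cite[Proposition~5.11]{GGVa}, which we recall. Let $f(z)$ be $1\cdot z$ or $1\dpu z$. Taking $x=y=1$ in \eqref{q1} or \eqref{q2} and using M2), we get $f(z)=f(z_{(2)})f(z_{(1)})$. By M1) or M3), $f\colon H^{\cop}\to H$ is a coalgebra morphism, so it has the convolution inverse $Sf$. Being an invertible idempotent, it is the unit $z\mapsto\epsilon(z)1$.

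\smallskip

This proves that items~1) and~3) are equivalent. Finally, by \eqref{factor}, $\mu s=\mu$ if and only if $\mu D\tau=\mu P$, which is the identity defining Hopf skew-braces.
\end{proof}

\end{document}
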